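# On the long-time memory of Darcy's law in a percolating porous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unsteady Stokes system in a cubic foam whose windows are closed independently at random. The mean velocity produced by a uniform force is a convolution in time against a kernel $K$, which decays exponentially in periodic media. We prove that, in the whole percolating phase, $K(t)=\exp(-(c_*+o(1))t^{3/5})$, and we express $c_*$ through the Faber–Krahn constant of the Stokes operator. In particular, the dynamic permeability is smooth but not analytic at zero frequency.

## 1. Introduction

When a viscous fluid saturating a porous solid is driven by a time-dependent force $f$, its averaged velocity is described by Darcy's law with memory:
$$\bar u(t)=\int_0^tK(t-s)\,(f-\nabla\bar\pi)(s)\,ds,\qquad \operatorname{div}\bar u=0 .$$
In periodic media this law is derived in [1, 12], and $K$ decays exponentially because the cell problem has a spectral gap. The Laplace transform $\hat K$, called the dynamic permeability, is then analytic near the origin, as it is in the standard model of [10]. For random media, homogenization results are given in [3, 17], and $\hat K$ is represented by a distribution of viscous relaxation times in [2]. However, independent disorder creates arbitrarily large pores and destroys the gap. To our knowledge, the decay rate of $K$ has not been determined in any such medium.

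A formal argument suggests an answer. A pore $RU$ occurs with probability about $\exp(-\nu|U|R^3)$ and relaxes at the rate $\lambda_U/R^2$, where $\lambda_U$ is the first Stokes eigenvalue of $U$. Optimizing in $R$ gives the exponent $3/5$. For the heat equation, this is the theorem of Donsker and Varadhan [5]; see also [16].

For the Stokes system the argument has a real defect. A divergence-free field supported in a pore has zero mean, so that *a uniform force does not excite it*. Moreover, there is no maximum principle, and the pressure couples distant regions. We show that the formal answer is nevertheless exact.

We now specify the model. Divide the torus $\mathbb T_L=\mathbb R^3/L\mathbb Z^3$ into unit cubes, called *cells*. Independently, each face is *open* with probability $p$ and is otherwise *closed* by a no-slip membrane. Cells and open faces form a bond percolation on the cubic lattice, whose critical parameter we denote by $p_c$. The admissible velocities form the space
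$$V=\{u\in H^1(\mathbb T_L)^3:\ \operatorname{div}u=0,\ u=0\text{ on the closed faces}\}.$$
Let $A$ be the operator associated with the form $\int|\nabla u|^2$ on $V$. We denote its eigenvalues by $\lambda_i$ and its real orthonormal eigenfields by $\varphi_i$. With $\mathbf e=(1,0,0)$, set
$$\sigma_L=L^{-3}\,\mathbb E\sum_i\langle \mathbf e,\varphi_i\rangle^2\,\delta_{\lambda_i},\qquad K_L(t)=\int e^{-ts}\,\sigma_L(ds).$$
If the fluid starts from rest under the force $f(t)\mathbf e$, the expected space average of $u\cdot\mathbf e$ is exactly $K_L*f$. The measures $\sigma_L$ have mass at most one. We let $\sigma$ be any of their vague limit points on $[0,\infty)$ as $L\to\infty$, and we define $K(t)=\int e^{-ts}\sigma(ds)$.

### 1.1. Main result

The two constants in the statement are
$$\nu=3\log\frac1p,\qquad \Lambda=\inf\Big\{|\{u\ne0\}|^{2/3}\,\frac{\|\nabla u\|^2_{L^2}}{\|u\|^2_{L^2}}:\ 0\neq u\in H^1(\mathbb R^3)^3,\ \operatorname{div}u=0\Big\}.$$
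Sobolev's inequality gives $\Lambda>0$.

**Theorem 1.1.** *Let $p\in(p_c,1)$. Every limit point $\sigma$ satisfies*
$$\lim_{\lambda\to0}\lambda^{3/2}\log\sigma([0,\lambda])=-\nu\Lambda^{3/2},\qquad 
\lim_{t\to\infty}\frac{\log K(t)}{t^{3/5}}=-\frac52\Big(\frac23\Big)^{3/5}\nu^{2/5}\Lambda^{3/5}.$$

In contrast with the scalar case, balls are not optimal for $\Lambda$, see [8].

**Corollary 1.2.** *The dynamic permeability $\hat K(\zeta)=\int(s+\zeta)^{-1}\sigma(ds)$ is $C^\infty$ on $\{\operatorname{Re}\zeta\ge0\}$. Its Taylor coefficients $(-1)^jm_j$ at the origin satisfy*
$$m_j^{1/j}\sim\frac1\Lambda\Big(\frac{2j}{3e\nu}\Big)^{2/3}.$$
*In particular, its low-frequency expansion diverges.*

We neither prove nor use that the limit point $\sigma$ is unique. Our lower bound uses exact walls and tubes built from membranes, and we do not treat other geometries, such as Poisson balls.

### 1.2. Overview of the proof

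The proof has four steps.

- In Section 2, we show that the response to a uniform force remains polynomially bounded after conditioning on an arbitrary configuration in a box.
- In Section 3, we show that slow flows concentrate in rare boxes. Together with the first step, this gives the upper bound.
- In Section 4, we seal a nearly optimal pore and connect it to the outside by two long tubes. The flux through the tubes is not too small, and away from real frequencies it hardly depends on the size of the pore.
- In Section 5, we conclude. If slow modes had too little weight, the flux would be almost holomorphic in the frequency and would almost vanish at the resonance of the pore. Varying the pore then produces too many zeros. This is reminiscent of rank-one perturbation theory [15].

Appendix A constructs the resonance, and Appendix B contains two facts about $\Lambda$.

### Notations

We write $\|\cdot\|$ for the $L^2$-norm. The positive constants $C,c,k$ never depend on $L$ or on the large parameters $n,r,R$. We write $O(R^{-\infty})$ for quantities smaller than every power of $1/R$. Set
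$$a_z(u,v)=\langle\nabla u,\nabla v\rangle-z\langle u,v\rangle,\qquad d(z)=\operatorname{dist}(z,[0,\infty)).$$
Then
$$|a_z(v,v)|\ge\max\Big\{\frac{d(z)}{|z|}\|\nabla v\|^2,\ d(z)\|v\|^2\Big\}.\tag{1.1}$$
We put $g(A)\mathbf e=\sum_i g(\lambda_i)\langle\mathbf e,\varphi_i\rangle\varphi_i$ and $w(z)=(A-z)^{-1}\mathbf e$, so that $a_z(w(z),v)=\langle\mathbf e,v\rangle$ on $V$. By translation invariance, for any union of cells $S$,
$$\mathbb E\|g(A)\mathbf e\|^2_{L^2(S)}=|S|\int|g|^2d\sigma_L,\qquad \mathbb E\|\nabla g(A)\mathbf e\|^2_{L^2(S)}=|S|\int s|g|^2d\sigma_L .\tag{1.2}$$
Integration by parts against $\mathbf e\cdot x$ gives
$$\langle\mathbf e,v\rangle=0\quad\text{if }\operatorname{div}v=0\text{ and }v\text{ is supported in a cube of side }<L .\tag{1.3}$$
The operator $A$ is a direct sum over open clusters. Hence $g(A)\mathbf e$ vanishes on every cluster contained in such a cube.

We use the Bogovskii operator [6, Section III.3] in three ways.

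- To *cut off* a divergence-free field, we multiply it by a Lipschitz function and correct the divergence in the transition region. This requires zero flux across that region.
- A discrete flow through open faces is realized, cell by cell, by a field with the same fluxes and comparable local $H^1$-norms.
- On a connected set of $N$ cells, the equation $\operatorname{div}v=g$ with $\int g=0$ has a solution vanishing outside this set and on closed faces, with $\|v\|_{H^1}\le CN\|g\|$. It suffices to route the cell averages along a spanning tree.

## 2. Properties of the random medium

A *box* is a cube $Q$ made of cells whose side $n$ is a power of $3$. This section is devoted to the following estimate.

**Proposition 2.1.** *Let $Q$ be a box of side $n\le L$, and let $\eta$ be any state of the faces contained in $\overline Q$. If $|z|\le1$ and $d(z)>0$, then*
$$\mathbb E\big[\|w(z)\|_{H^1(Q)}^2\,\big|\,\eta\big]\le Cn^9d(z)^{-4}.$$

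### 2.1. Connectivity around a box

Assume $3n<L$. Let $Q^+$ be the concentric box of side $3n$, and let $\Gamma$ be the layer of cells outside $Q$ which touch $Q$. Clusters of the annulus $Q^+\setminus Q$ are defined using only the faces between two of its cells. We call the annulus *good* if:

1. exactly one of its clusters, denoted by $\mathcal C$, meets both $\Gamma$ and the outermost layer;
2. $\mathcal C$ shares faces with two opposite sides of $Q$;
3. any two cells of $\mathcal C\cap\Gamma$ are joined in $\mathcal C$ by a discrete unit flow of energy at most $n^{1/10}$.

**Lemma 2.2.** *The annulus is good with probability at least $1-C\exp(-n^c)$. Moreover, $\int(1+s)^{-1}d\sigma_L\ge c$ for large $L$.*

*Proof.* We use two standard facts on supercritical percolation, see [7, Section 7.4] and [14].

- Call a rectangular block with sides between $m$ and $4m$ *regular* if one of its clusters touches its six sides and contains all its open paths of diameter at least $m/2$. This has probability at least $1-Ce^{-cm}$.
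- There are $h_0,\delta>0$ such that, for every $m$, any two cells of an $m\times m\times h_0$ slice are connected within it with probability at least $\delta$.

Tile the annulus by boxes of side $m\asymp n^{1/40}$. Up to an event of probability $Cn^3e^{-cm}$, all tiles and all unions of two adjacent tiles are regular. Their large clusters then belong to a single cluster $\mathcal C$, which satisfies 2.

Consider an open path from $\Gamma$ to the outermost layer. Before travelling farther than $3m$, it crosses a layer of tiles. It does so inside a connected planar union $S$ of boundedly many tiles of the annulus. Explore $S$ by successive slices of thickness $h_0$. By the second fact and the FKG inequality, two clusters that reach a new slice are joined in it with conditional probability at least $c$. Thus $S$ has two disconnected crossings with probability at most $Cm^4e^{-cm}$.

Outside these events, the path is connected to the large cluster of a nearby tile within a bounded number of tiles. This proves 1. The graph of tiles has bounded effective resistances, being made of $26$ three-dimensional discrete cubes. Each of its edges is realized by an open path of length at most $Cm^3$, with bounded overlap. This proves 3 for large $n$.

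For the last claim, fix $m$ large and tile $\mathbb T_L$ by blocks with sides between $m$ and $2m$. Retain a tile if it is regular, and so is its union with each neighbour. The retained tiles form a finitely dependent field of density close to one.

Take a layer of tiles parallel to $\mathbf e$ and cut it along $\mathbf e$ into a cylinder. By a Peierls bound, with probability at least $1/2$, every $*$-connected path joining its two ends meets $cL$ retained tiles. Planar duality then provides $cL$ disjoint circuits of retained tiles around the cylinder, each containing an open circuit. Let $v\in V$ carry a unit flux along all these circuits, in all layers. Then $\|v\|_{H^1}^2\le CL^3$ and $\mathbb E\langle\mathbf e,v\rangle\ge cL^3$. We conclude with $\langle\mathbf e,w(-1)\rangle\ge\langle\mathbf e,v\rangle^2/\|v\|^2_{H^1}$. ∎

### 2.2. Proof of Proposition 2.1

Assume first that the annulus is good. Let $v$ be divergence-free and vanish on the closed faces outside $\overline Q$. Let $\chi$ be a Lipschitz function equal to $0$ on $Q$ and to $1$ outside $Q\cup\Gamma$.

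The integral of $\operatorname{div}(\chi v)$ vanishes on every cluster which meets $\Gamma$ but not the outermost layer, since $\chi v$ vanishes on its boundary. It therefore vanishes on $\mathcal C$ too. Correcting the divergence cluster by cluster, we obtain a divergence-free field $Tv$. It vanishes on $\overline Q$ and on closed faces, it equals $v$ outside $Q^+$, and
$$\|Tv\|_{H^1(Q^+)}\le Cn^3\|v\|_{H^1(Q^+)} .$$

Let $w=w(z)$, and let $w^\eta$ be the solution obtained by replacing the configuration in $\overline Q$ by $\eta$. For $v$ admissible in this new configuration, (1.3) gives
$$a_z(w^\eta-Tw,v)=a_z(w,Tv)-a_z(Tw,v).$$
The integrands on the right cancel outside $Q^+$. Since $Tw=0$ on $Q$, (1.1) yields
$$\|w^\eta\|_{H^1(Q)}\le Cn^3d(z)^{-1}\|w\|_{H^1(Q^+)} .$$
By (1.2), the square of the last norm has expectation at most $Cn^3d(z)^{-2}$.

Let $\mathcal M(n)$ be the maximum over $\eta$ of the quantity to be estimated. Goodness is independent of $\eta$ and is determined by the faces in $\overline{Q^+}$. Hence
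$$\mathcal M(n)\le Cn^9d(z)^{-4}+C\exp(-n^c)\,\mathcal M(3n)\qquad\text{if }3n<L .$$
If $3n\ge L$, then (1.1) gives directly $\mathcal M(n)\le Cn^3d(z)^{-2}$. Iteration ends the proof. ∎

## 3. Upper bound on the weight of slow modes

In this section, we prove one half of Theorem 1.1.

**Proposition 3.1.** *There holds $\limsup_{\lambda\to0}\lambda^{3/2}\log\sigma([0,\lambda])\le-\nu\Lambda^{3/2}$.*

Localization destroys incompressibility, so we need a relaxed form of the inequality defining $\Lambda$. It is proved in Appendix B.

**Lemma 3.2.** *Given $\kappa<\Lambda$, there is $\Theta>0$ such that, for all $R>0$, all $v\in H^1(\mathbb R^3)^3$ and all sets $F$ with $|F|\le R^3$,*
$$\kappa R^{-2}\|v\|^2\le\|\nabla v\|^2+\Theta\|\operatorname{div}v\|^2+\Theta R^{-2}\|v\|^2_{L^2(F^c)} .$$

*Proof of Proposition 3.1.* Fix $0<\kappa_1<\kappa_2<\kappa<\Lambda$. For large $R$, take powers of three $n\asymp R^{11/10}$ and $b\asymp R^{1/4}$. Divide a box $Q$ of side $n$ into boxes $B$ of side $b$. Let $F$ be the union of those whose $3b^2(b-1)$ interior faces are all open, and call $Q$ *rare* if $|F|>R^3$. Then
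$$\mathbb P(Q\text{ is rare})\le2^{(n/b)^3}e^{-\nu(1-1/b)R^3}=e^{-(\nu+o(1))R^3}.$$
If $v$ vanishes on a face inside $B$, the Sobolev–Poincaré inequality gives $\int_B|v|^2\le Cb^3\int_B|\nabla v|^2$.

Let $Q_y$ be the integer translates of $Q$. Choose $\chi_y$ supported in $Q_y$, with $\sum\chi_y^2=1$ and $\sum|\nabla\chi_y|^2\le Cn^{-2}$. For $u\in V$, we have
$$\sum_y\|\nabla(\chi_yu)\|^2\le\|\nabla u\|^2+Cn^{-2}\|u\|^2,\qquad\sum_y\|\operatorname{div}(\chi_yu)\|^2\le Cn^{-2}\|u\|^2 .$$
Apply Lemma 3.2 to $\chi_yu$ whenever $Q_y$ is not rare. Since $b^3\ll R^2\ll n^2$, we get
$$(\kappa-o(1))R^{-2}\|u\|^2\le(1+o(1))\|\nabla u\|^2+\kappa R^{-2}\sum_{Q_y\text{ rare}}\|u\|^2_{L^2(Q_y)} .$$

Take $u=g(R^2A)\mathbf e$, where $g\in C_c^\infty((-1,\kappa_2))$ is real and equals one on $[0,\kappa_1]$. Then $\|\nabla u\|^2\le\kappa_2R^{-2}\|u\|^2$, so that
$$\|u\|^2\le C\sum_{Q_y\text{ rare}}\|u\|^2_{L^2(Q_y)}.$$
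The Helffer–Sjöstrand formula [4, Section 2.2] writes $u$ as an integral of $w(z)$ over $|z|\le CR^{-2}$, with a deterministic density bounded by $CR^6|\operatorname{Im}z|^2$. Proposition 2.1 therefore gives $\mathbb E[\|u\|_{L^2(Q)}^2\,|\,\eta]\le R^k$ for every $\eta$. Taking expectations, we find
$$\sigma_L([0,\kappa_1R^{-2}])\le CR^k\,\mathbb P(Q\text{ is rare}).$$
We let $L\to\infty$, then $R\to\infty$, and finally $\kappa_1\to\Lambda$. ∎

## 4. Main estimates for sealed configurations

Fix $\varepsilon\in(0,1)$. We start by choosing the shape of the pore, with the following lemma proved in Appendix B.

**Lemma 4.1.** *There is a domain $U$ with $|U|^{2/3}\lambda_U<\Lambda+\varepsilon$, obtained from an open cube $B$ by removing finitely many disjoint closed cubes contained in $B$. All these cubes are unions of cells.*

From now on, constants may depend on $\varepsilon$ and $U$.

### 4.1. Main result of this section

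A *tube* is a chain of distinct cells, consecutive ones being joined by an open face, in which each cell has exactly two open faces. We also require that, among any ten consecutive cells, one is *straight*, meaning that its open faces are opposite. An admissible field $v$ has the same flux $q(v)$ through all open faces of a tube.

For a large integer $r$, the *resonator* $M_r$ consists of the pore $rU$ and of two straight tubes of $h=\lceil\log^2r\rceil$ cells. These leave $rB$ perpendicularly through two faces $P_1,P_2$ specified in Appendix A. The faces interior to $rU$ are open, and those on its boundary are closed, except $P_1$ and $P_2$.

Let $R$ be large, and set
$$\lambda=(1+\varepsilon)\lambda_UR^{-2},\qquad\lambda_*=(1+\varepsilon/2)\lambda_UR^{-2},\qquad z_0=-\lambda_*/2 .$$
Take a box $Q$ of side $n\in[C_0R,3C_0R]$, with $C_0$ large, and let $Q'$ be the concentric box of side $n/3$.

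Consider two faces $f,f'$ of $\partial Q$ belonging to distinct cells of $Q$. We fix two disjoint tubes in $Q\setminus Q'$, of length between $R^2$ and $CR^2$, which lead from $f$ and $f'$ to two fixed straight cells just inside $Q'$. We close all other faces of $\partial Q$. We then complete the path inside $Q'$ in one of the following ways:

- in *circuit* $0$, by a tube of length at most $CR$;
- in *circuit* $r$, for an integer $r\in[R,(1+\varepsilon)R]$, by two tubes of length at most $CR$ attached to the ends of a copy of $M_r$.

The remaining cells of $Q$ are sealed off and play no role; we may close their faces. Each circuit occurs with probability at least
$$\exp\big(-(1+\varepsilon)^3\nu|U|R^3-CR^2\big).\tag{4.1}$$
Given the configuration outside $\overline Q$, we denote by $V^r$ and $w^r(z)$ the space and the solution obtained by inserting circuit $r$, including the case $r=0$. We omit $f,f'$ from the notation.

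**Proposition 4.2.** *There is $\alpha\in(0,1/2]$ such that the following holds for large $R$.*

*(a) For $r\ne0$, there are a number $\mu_r$ with $|\mu_rr^2/\lambda_U-1|\le r^{-\alpha}$ and a field $\psi_r\in V^r$, supported in $M_r$ with $\|\psi_r\|=1$, such that*
$$|q(v)|\le r^3|a_{\mu_r}(v,\psi_r)|+O(R^{-\infty})\|v\|_{H^1(Q)}\qquad\text{for all }v\in V^r .$$

*(b) If $|z|\le\lambda$ and $d(z)>0$, then*
$$|q(w^r(z))-q(w^0(z))|\le CR^{-1/2}\frac{|z|}{d(z)}\Big(|q(w^0(z))|+e^{-R}\|w^0(z)\|_{H^1(Q)}\Big).$$

*(c) Consider any configuration with a good annulus, and set*
$$w=w(z_0),\qquad X=\int_Q\big(|\nabla w|^2+|z_0||w|^2\big),\qquad G=\|w\|_{H^1(\Gamma)} .$$
*If $G^2\le R^{-1/2}X$, then $|q(w^0(z_0))|\ge R^{-3}X^{1/2}$ for some pair $f,f'$.*

Part (a) is proved in Appendix A. All three parts use a Saint-Venant estimate of the type found in [11].

**Lemma 4.3.** *Let $u$ be divergence-free in a tube $c_1,\dots,c_N$ and vanish on its walls. Assume that $|z|$ is small and that $a_z(u,v)=0$ for all admissible $v$ supported in the tube. Then*
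$$\|u\|_{H^1(c_i)}\le C|q(u)|+Ce^{-c\min(i,N-i)}\|\nabla u\|_{L^2(\mathrm{tube})} .$$
*If $u$ vanishes on the end face of $c_N$, the minimum may be replaced by $i$.*

*Proof.* Let $\Psi$ be a unit-flux field with bounded norm in each cell, and set $y=u-q(u)\Psi$. For a segment $I$ of the tube, let $E(I)=\int_I|\nabla y|^2$. Let $I^+$ extend $I$ to the next straight cell on each side. Since $y$ has zero flux, we may cut it off in these two cells and test the equation with the result. Poincaré's inequality holds in each cell, whence
$$E(I)\le C\big(E(I^+)-E(I)\big)+C|z|E(I^+)+C|q(u)|\,|I^+|^{1/2}E(I^+)^{1/2}.$$
Thus $E(I)\le\theta E(I^+)+C|I^+||q(u)|^2$ for some $\theta<1$, and we iterate. No cut-off is needed at an end where $u$ vanishes. ∎

### 4.2. Comparing the fluxes

We prove (b). Let $\bar q$ denote the parenthesis in its right-hand side. Lemma 4.3 bounds the $H^1$-norm of $w^0$ by $C\bar q$ in each cell of the tube inside $Q'$. Because of the long tubes, in every circuit we have
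$$|q(v)|\le CR^{-1}\|\nabla v\| .\tag{4.2}$$

We transfer a field $v$ from one circuit to another as follows. Outside $Q'$, we leave it unchanged. Inside, we replace it by $q(v)$ times a unit flow along a path of $O(R)$ cells, interpolating in the two fixed straight cells. Let $\tilde w\in V^r$ be the transfer of $w^0$, and let $\hat v\in V^0$ be the transfer of $v\in V^r$. Then
$$\|w^0\|_{H^1(Q')}+\|\tilde w\|_{H^1(Q')}\le CR^{1/2}\bar q,\qquad\|\hat v\|_{H^1(Q')}+|z|\,\|v\|_{L^2(Q')}\le C\|\nabla v\| .$$
By (1.3),
$$a_z(w^r-\tilde w,v)=a_z(w^0,\hat v)-a_z(\tilde w,v),$$
and only $Q'$ contributes to the right-hand side. Hence (1.1) gives
$$\|\nabla(w^r-\tilde w)\|\le CR^{1/2}\bar q\,|z|/d(z).$$
Since $q(\tilde w)=q(w^0)$, we conclude with (4.2). ∎

### 4.3. Choosing the openings

We prove (c), assuming $X>0$. All fields are real here, and $a=a_{z_0}$ is a scalar product. Let $w^s$ be the solution when all faces of $\overline Q$ are closed. It vanishes in $Q$. Set $\ell(v)=\langle\mathbf e,v\rangle-a(w^s,v)$. By orthogonality,
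$$\ell(w)=a(w-w^s,w-w^s)=:D^2\ge X .$$

*Step 1: the wall pressure.* Outside $Q$, the field $w^s$ has a pressure $\pi$, such that
$$a(w^s,v)-\langle\mathbf e,v\rangle=\int\pi\operatorname{div}v$$
for all $v\in H^1$ vanishing on $\overline Q$ and on closed faces. In $Q^+$, set $\Pi=\pi-\mathbf e\cdot x$. On the clusters meeting $\Gamma$ other than $\mathcal C$, we have $w^s=0$ and we choose $\Pi=0$.

Let $v$ be divergence-free and vanish on the closed faces outside $\overline Q$. Let $\zeta$ be a Lipschitz cut-off supported in $Q\cup\Gamma$, equal to one on the faces of $\partial Q$ where $v$ does not vanish. Using $(1-\zeta)v\mathbf 1_{Q^c}$ in the pressure equation, we find
$$\ell(v)=\int_\Gamma\Big(\Pi\operatorname{div}(\zeta v)-\nabla w^s:\nabla(\zeta v)+z_0\,\zeta\, w^s\cdot v\Big).$$
On one cell, or on two cells joined by an open face, the $L^2$-oscillation of $\Pi$ is controlled by the $H^1$-norm of $w^s$ there. Replacing $\Pi$ by its cell averages, we obtain
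$$\Big|\ell(v)-\sum_{f\subset\partial Q}\Pi_f\,q_f(v)\Big|\le C\|w^s\|_{H^1(\Gamma_\zeta)}\|v\|_{H^1(\Gamma_\zeta)} .\tag{4.3}$$
Here $\Pi_f$ is the average of $\Pi$ on the outer cell of $f$, and $q_f$ is the inward flux through $f$. The set $\Gamma_\zeta$ is the union of the cells of $\Gamma$ meeting the support of $\zeta$.

*Step 2: a large pressure difference.* Let $W_f$ be the $H^1$-norm of $w^s$ on the cells of $\Gamma$ touching $f$, and set $\tau_f=R^{1/8}(W_f+D/R)$. Since $w^s$ vanishes on $\partial Q$,
$$\|w^s\|_{H^1(\Gamma)}\le C\|\nabla w^s\|_{L^2(\Gamma)}\le C(G+D)\le CD .$$
Therefore $\|\tau\|_{\ell^2}\le CR^{1/8}D$.

Let $\mathcal F$ be the set of faces of $\partial Q$ whose outer cell lies in $\mathcal C$. We claim that two faces $f,f'\in\mathcal F$, with distinct inner cells, satisfy
$$|\Pi_f-\Pi_{f'}|\ge\tau_f+\tau_{f'} .\tag{4.4}$$
Suppose not, and let $f_0$ minimize $\tau$ on $\mathcal F$. Then $|\Pi_f-\Pi_{f_0}|\le2\tau_f$, except possibly for the at most two other faces with the same inner cell as $f_0$. For those, property 2 of a good annulus provides an intermediate face, and the difference is at most $4\|\tau\|_{\ell^2}$.

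The other clusters exchange no net flux with $Q$, so that $\sum_{\mathcal F}q_f(w)=0$. Thus (4.3) gives
$$D^2=\ell(w)\le C(\|\tau\|_{\ell^2}+D)\,G\le CR^{-1/8}D^2 ,$$
which is false for large $R$. This proves the claim.

*Step 3: the flux.* Insert circuit $0$ at a pair satisfying (4.4), and put $W=W_f+W_{f'}$. For $v\in V^0$, we apply (4.3) with $\zeta$ supported near $f\cup f'$. Near these faces, Poincaré's inequality controls $v$ by its gradient.

Let $y$ represent $\ell$ on the subspace $\{q=0\}$ of $V^0$. Then $a(y,y)\le CW^2$. By Lemma 4.3, the sum of the $H^1$-norms of $y$ over the cells of the tube is at most $CW$.

Let $\Psi\in V^0$ carry a unit flux along the tube and return through the flow given by property 3. Then $\|\Psi\|_{H^1(Q^c)}\le CR^{1/20}$ and $a(\Psi,\Psi)\le CR^2$. Consequently,
$$|\ell(\Psi)-a(y,\Psi)|\ge|\Pi_f-\Pi_{f'}|-CR^{1/20}W\ge R^{-7/8}D .$$
Let $\Psi^\perp$ be the component of $\Psi$ orthogonal to $\{q=0\}$. The field $w^0-w^s$ represents $\ell$ on $V^0$, whence $w^0-w^s-y=q(w^0)\Psi^\perp$. The left-hand side above therefore equals $|q(w^0)|\,a(\Psi^\perp,\Psi^\perp)$, which is at most $CR^2|q(w^0)|$. This proves (c). ∎

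## 5. Proof of the main result

### 5.1. Proof of Theorem 1.1

We keep the notation of Section 4. We show that, for all large $R$,
$$\sigma([0,\lambda])\ge\exp\big(-(1+\varepsilon)^4\nu|U|R^3\big).\tag{5.1}$$
Suppose that this fails. It then fails for $\sigma_L$ as well, for all large $L$ in the sequence defining $\sigma$.

*Step 1: selection of a configuration.* For each circuit, split $w^r=w^r_{\rm lo}+w^r_{\rm hi}$ according to whether $\lambda_i\le\lambda$ or $\lambda_i>\lambda$. Let $\mathbf e^r_{\rm lo}=\mathbf 1_{[0,\lambda]}(A)\mathbf e$ in that circuit. These fields depend only on the faces outside $\overline Q$. Dividing (1.2) by the probability (4.1), we get
$$\mathbb E\|\mathbf e^r_{\rm lo}\|^2_{L^2(Q)}+d(z)^2\,\mathbb E\|w^r_{\rm lo}(z)\|^2_{H^1(Q)}\le e^{-cR^3}.$$
Integrating with respect to area, define
$$\mathcal N^2=\sum_{f,f',r}\Big(e^R\|\mathbf e^r_{\rm lo}\|_{L^2(Q)}^2+\int_{|z|<1}d(z)^4\big(\|w^r(z)\|^2_{H^1(Q)}+e^R\|w^r_{\rm lo}(z)\|^2_{H^1(Q)}\big)\Big).$$
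There are $O(R^5)$ circuits, so Proposition 2.1 gives $\mathbb E\mathcal N^2\le R^k$.

By (1.2) and Lemma 2.2, we have $\mathbb EX\ge cR^3$. Configurations without a good annulus contribute $O(R^{-\infty})$ to this expectation, by Lemma 2.2 and Proposition 2.1 applied to $Q^+$. Proposition 3.1 shows that $\int(1+s)s^{-2}d\sigma<\infty$, so (1.2) gives $\mathbb EG^2\le CR^2$ for large $L$. Hence
$$\mathbb E\big[X\mathbf 1_{\rm good}-R^{1/2}G^2-R^{-k}\mathcal N^2\big]>0 .$$
We fix a configuration for which the bracket is positive, and the pair $f,f'$ provided by Proposition 4.2(c). After increasing $k$, we have
$$|q(w^0(z_0))|\ge R^{-k}\mathcal N>0 .\tag{5.2}$$

*Step 2: holomorphic fluxes.* For $|z|\le1/2$, the mean value inequality gives
$$\|w^r(z)\|_{H^1(Q)}+e^{R/2}\|w^r_{\rm lo}(z)\|_{H^1(Q)}\le Cd(z)^{-3}\mathcal N .$$
The field $w^r_{\rm hi}$ is holomorphic near the disc $|z|\le\lambda$, on whose boundary $|z^2-\lambda^2|=2\lambda|\operatorname{Im}z|$. The maximum principle for $(z^2-\lambda^2)^3w^r_{\rm hi}$ yields
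$$\|w^r_{\rm hi}(z)\|_{H^1(Q)}\le C\lambda^{-3}\mathcal N\qquad\text{for }|z|\le\lambda_*.$$
So, with a suitable constant $C_1$, the functions
$$F_r(\xi)=\frac{q\big(w^r_{\rm hi}(\lambda_*\xi)\big)}{C_1\lambda^{-3}\mathcal N}$$
are holomorphic and bounded by one in the unit disc. With $t_r=\mu_r/\lambda_*$ and a new value of $k$, they satisfy
$$|F_0(-\tfrac12)|\ge R^{-k},\tag{5.3}$$
$$|\operatorname{Im}\xi|^4\,|F_r(\xi)-F_0(\xi)|\le CR^{-1/2}|F_0(\xi)|+O(R^{-\infty}),\tag{5.4}$$
$$F_r(t_r)=O(R^{-\infty}).\tag{5.5}$$
The first two follow from (5.2) and Proposition 4.2(b). The third follows from Proposition 4.2(a), since (1.3) gives
$$a_{\mu_r}\big(w^r_{\rm hi}(\mu_r),\psi_r\big)=-\langle\mathbf e^r_{\rm lo},\psi_r\rangle .$$

*Step 3: the contradiction.* Let $J=(1+\varepsilon/2)^{-1}[(1+\varepsilon)^{-2},1]$. The set of the points $t_r$ is within Hausdorff distance $CR^{-\alpha}$ of $J$. Fix a small $\delta>0$. Let $S_0$ be the maximum of $|F_0|$ on $J$, and let $S_\delta$ be its maximum on the $2\delta$-neighbourhood of $J$.

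Apply the maximum principle to $((\xi-t_r)^2-\delta^2)^4(F_r-F_0)$ on the disc $|\xi-t_r|\le\delta$. By (5.4) and (5.5), we get $|F_0(t_r)|\le C_\delta R^{-1/2}S_\delta+O(R^{-\infty})$. Cauchy's estimate for $F_0'$ then gives
$$S_0\le C_\delta R^{-\alpha}S_\delta+O(R^{-\infty}).$$

The two-constants theorem, in the unit disc slit along $J$, gives
$$|F_0(-\tfrac12)|\le S_0^{\,\omega},\qquad S_\delta\le S_0^{\,1-\beta(\delta)} .$$
Here $\omega>0$ depends only on $J$, and $\beta(\delta)\to0$ as $\delta\to0$. By (5.3), we have $S_0\ge R^{-k/\omega}$, so the negligible term can be absorbed. We obtain
$$R^{-k\beta(\delta)/\omega}\le S_0^{\,\beta(\delta)}\le2C_\delta R^{-\alpha}.$$
For $\delta$ small and $R$ large, this is impossible. Thus (5.1) holds.

We now let $\varepsilon\to0$ and use Lemma 4.1. Together with Proposition 3.1, this proves the first limit of the theorem. Finally, $K(t)=t\int_0^\infty e^{-ts}\sigma([0,s])\,ds$, and Laplace's method gives
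$$\log K(t)\sim-\min_{s>0}\big(ts+\nu\Lambda^{3/2}s^{-3/2}\big),$$
which is the second limit. ∎

### 5.2. Proof of Corollary 1.2

By Theorem 1.1, the moments $m_j=\int s^{-j-1}d\sigma$ are all finite, which gives smoothness up to $\operatorname{Re}\zeta=0$. Writing $m_j=(j+1)\int_0^\infty s^{-j-2}\sigma([0,s])\,ds$ and applying Laplace's method, we get
$$m_j^{1/j}\sim\max_{s>0}\ s^{-1}\exp\big(-\nu\Lambda^{3/2}s^{-3/2}/j\big)=\frac1\Lambda\Big(\frac{2j}{3e\nu}\Big)^{2/3}.\qquad∎$$

## Appendix A. Construction of the resonance

This appendix contains the proof of Proposition 4.2(a). Let $\phi$ be a real normalized first Stokes eigenfield of $U$, with pressure $\pi\in L^2(U)$. Both are smooth up to the relative interiors of the sides of $B$. The first step is a unique continuation property at a corner; see [13] for related planar results.

**Lemma A.1.** *There are two points $x_1,x_2$, interior to sides of $B$, with $\pi(x_1)\ne\pi(x_2)$.*

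*Proof.* Otherwise we may assume that $\pi=0$ on the sides. Place a corner of $B$ at the origin, so that $U$ is locally the positive octant. Extend $\pi$ oddly in each variable. Extend $\phi_i$ evenly in $x_i$ and oddly in the two other variables.

On $\{x_i=0\}$, we have $\phi=0$, $\partial_i\phi_i=0$ and $\pi=0$. The equation $-\Delta\phi+\nabla\pi=\lambda_U\phi$ therefore holds near the origin, away from the axes. Its defect lies in $H^{-1}$ and is supported in a set of zero capacity, so it vanishes. Thus $\phi$ and $\pi$ are analytic near the origin. The field $\phi$ is not identically zero there, since it is analytic in the connected set $U$.

Let $\phi^\circ\ne0$ be the lowest homogeneous term of $\phi$, of degree $j$, and let $\pi^\circ$ be the term of degree $j-1$ in $\pi$. Then $\Delta\phi^\circ=\nabla\pi^\circ$ and $\operatorname{div}\phi^\circ=0$. The polynomial $\phi_i^\circ-x_i\pi^\circ/2$ is harmonic with zero Cauchy data on $\{x_i=0\}$. Hence $\phi^\circ=x\pi^\circ/2$. Taking the divergence gives $(j+2)\pi^\circ=0$, so $\phi^\circ=0$, a contradiction. ∎

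We let $P_j$ be a face of $\partial(rB)$ containing $rx_j$, and we orient $q$ from $P_1$ to $P_2$. Let $V(M_r)$ denote the divergence-free fields of $H_0^1(M_r)^3$. Set $\mu=\lambda_U/r^2$ and $\Phi(x)=r\phi(x/r)$, extended by zero. If $v$ is divergence-free in $M_r$ and vanishes on its walls, Green's formula reads
$$a_\mu(\Phi,v)=\big(\pi(x_1)-\pi(x_2)\big)q(v)+\sum_{j=1}^2s_j\cdot\int_{P_j}v+O(r^{-1})\|\nabla v\|_{L^2(M_r)} .\tag{A.1}$$
The vectors $s_j=\partial_n\phi(x_j)$ are tangential.

*Step 1: removal of the shear terms.* Let $D_j$ be the union of the $j$-th tube and of the half-cube in $rU$ with radius $\sqrt r$, centred at the centre of $P_j$. Let $\Phi_j\in V(D_j)$ solve
$$\langle\nabla\Phi_j,\nabla v\rangle=-s_j\cdot\int_{P_j}v\qquad\text{for all }v\in V(D_j).$$
Then $\|\nabla\Phi_j\|\le C$. By uniqueness, $\Phi_j$ is odd under the half-turn about the axis of the tube.

Let $E(t)$ be the energy of $\Phi_j$ in $rU$ outside the half-cube of radius $t$. Cut off $\Phi_j$ between the radii $t$ and $2t$, keeping its outer part, and use the result as a test field. The flux is zero and the field vanishes on the wall, so the constants are scale invariant. We get $E(2t)\le C(E(t)-E(2t))$, and hence $E(t)\le Ct^{-c}$.

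Now cut off any $v\in V(M_r)$ between the radii $\sqrt r/2$ and $\sqrt r$. This shows that the equation for $\Phi_j$ holds for $v$, up to an error $Cr^{-c}\|\nabla v\|$. Moreover, $\mu|\langle\Phi_j,v\rangle|\le Cr^{-1}\|\nabla v\|$. By (A.1), the field $\Phi^\sharp=\Phi+\Phi_1+\Phi_2$ satisfies, for some $\alpha\in(0,1/2]$,
$$|a_\mu(\Phi^\sharp,v)|\le Cr^{-2\alpha}\|\nabla v\|\qquad\text{for all }v\in V(M_r).\tag{A.2}$$

*Step 2: a unit-flux field.* We build a divergence-free field $\Psi$ of unit flux in $M_r$, vanishing on its walls and even on each $D_j$.

- In the tubes, we take a fixed symmetric axial profile.
- In coordinates centred at $P_j$, for $1\le|x|\le cr$, we take $\pm\vartheta(x/|x|)\,x/|x|^3$. Here $\vartheta$ is an axisymmetric bump of integral one around the inward normal.
- We join these pieces with the Bogovskii operator, symmetrically at unit scale near $P_j$, and at scale $r$ in the bulk.

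Then $\|\nabla\Psi\|\le C\sqrt h$ and $\|\Psi\|\le Cr\sqrt h$. By parity, $s_j\cdot\int_{P_j}\Psi=0$ and $a_\mu(\Phi_j,\Psi)=0$. Thus (A.1) and Lemma A.1 give
$$|a_\mu(\Phi^\sharp,\Psi)|\ge c .\tag{A.3}$$

*Step 3: an exact eigenfield.* Expand $\Phi^\sharp=\sum b_i\chi_i$ in the orthonormal Stokes eigenfields of $M_r$, with eigenvalues $\gamma_i\ge cr^{-2}$. By (A.2),
$$\sum_ib_i^2(\gamma_i-\mu)^2/\gamma_i\le Cr^{-4\alpha}.$$
Let $I=\{i:|\gamma_i-\mu|\le r^{-\alpha}\mu\}$. This set has bounded cardinality, by comparison with the Dirichlet Laplacian in a cube of side $Cr$. The previous estimate gives
$$\Big\|\nabla\sum_{i\notin I}b_i\chi_i\Big\|\le Cr^{-\alpha},\qquad\Big\|\sum_{i\in I}b_i(\gamma_i-\mu)\chi_i\Big\|\le Cr^{-1-2\alpha}.$$
Consequently,
$$a_\mu(\Phi^\sharp,\Psi)=\sum_{i\in I}b_i\,a_{\gamma_i}(\chi_i,\Psi)+o(1).$$
Since $|b_i|\le Cr^{5/2}$, (A.3) provides an index $i\in I$ with $|a_{\gamma_i}(\chi_i,\Psi)|\ge r^{-3}$. We set $\mu_r=\gamma_i$ and $\psi_r=\chi_i$.

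Finally, let $v\in V^r$. The field $v-q(v)\Psi$ has zero flux. Cutting it off in the last cell of each tube of $M_r$ gives an element of $V(M_r)$, on which $a_{\mu_r}(\cdot,\psi_r)$ vanishes. In those two cells, the norm of $\psi_r$ is $O(e^{-ch})$ by Lemma 4.3. Hence
$$|a_{\mu_r}(v,\psi_r)-q(v)\,a_{\mu_r}(\Psi,\psi_r)|\le Ce^{-ch}\|v\|_{H^1(Q)} .$$
As $h\ge\log^2r$, Proposition 4.2(a) follows. ∎

## Appendix B. Analysis of the constant $\Lambda$

*Proof of Lemma 3.2.* By scaling, we take $R=1$. If the lemma fails, there are sets $F_n$ with $|F_n|\le1$ and fields $v_n$ such that
$$\|v_n\|=1,\qquad\|\nabla v_n\|^2\le\kappa,\qquad\|\operatorname{div}v_n\|+\|v_n\|_{L^2(F_n^c)}\to0 .$$
We use the profile decomposition in $H^1$ [9]. Along a subsequence, $v_n$ is a sum of mutually diverging translates of profiles $u^j$, up to a remainder which is arbitrarily small in $L^4$. The profiles are weak limits of translates of $v_n$, and $\sum\|\nabla u^j\|^2\le\kappa$.

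Each $u^j$ is divergence-free, and $|\{u^j\ne0\}|\le1$ by Fatou's lemma. Hence $\Lambda\sum\|u^j\|^2\le\kappa$. On the other hand, the remainder is small in $L^2(F_n)$ while $\|v_n\|_{L^2(F_n)}\to1$. This forces $\sum\|u^j\|^2\ge1$, contradicting $\kappa<\Lambda$. ∎

*Proof of Lemma 4.1.* Let $u$ be nearly optimal for $\Lambda$. The set $\{u\ne0\}$ has finite measure but may be unbounded. A direct cut-off would enlarge it too much, so we proceed in three steps.

*Step 1: periodization.* Let $g=(|u|+|\nabla u|)\mathbf 1_{|x|>N/4}$, which tends to zero in $L^1\cap L^2$ as $N\to\infty$. For $n\in[N,2N]$ and $C_n=[-n/2,n/2]^3$, we have
$$\int_{C_n}\Big(\sum_{m\in\mathbb Z^3}g(x+nm)\Big)^2dx=\|g\|^2+\sum_{m\ne0}\int g(x)\,g(x+nm)\,dx .$$
The average of the last sum, over $n$ and over rotations of $u$, is at most $CN^{-3}\|g\|_{L^1}^2$. After a rotation and a choice of $n$, the periodic field $v=\sum_mu(\cdot+nm)$ is therefore divergence-free and satisfies
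$$\|v-u\|_{H^1(C_n)}+|\{v\ne u\}\cap C_n|=o(1)\qquad\text{as }N\to\infty.\tag{B.1}$$

*Step 2: compact support.* Let $\theta\in C_c^\infty((\frac14,\frac34);[0,1])$ equal one near $\frac12$. For $|s|\le\frac14$, define an $n$-periodic map by
$$\Xi_s(n\tau)=n\big[\tfrac12+\theta(\tau)(\tau-\tfrac12)+(1-\theta(\tau))s\big],\qquad0\le\tau\le1 .$$
It takes its values in $[n/4,3n/4]$ and is the identity near $n/2$. The field
$$v^s(x)=\big(v_1,\ \Xi_s'(x_1)v_2,\ \Xi_s'(x_1)v_3\big)\big(\Xi_s(x_1),x_2,x_3\big)$$
is divergence-free and coincides with $v$ near $\{x_1=n/2\}$.

The map $(\tau,s)\mapsto\Xi_s(n\tau)/n$ has no critical point, so it sends Lebesgue measure to a measure with bounded density. The mean over $s$ of $\|v^s\|^2_{H^1(C_n)}+|\{v^s\ne0\}\cap C_n|$ is thus controlled by the same quantities for $v$ on $C_n\cap\{|x_1|\ge n/4\}$. These are $o(1)$ by (B.1).

For a suitable $s$, the field $v-v^s$ still satisfies (B.1) and vanishes near $\{x_1=\pm n/2\}$. Repeating the operation in $x_2$ and $x_3$ preserves this property. Restricting the result to $C_n$, we may assume that $u$ has compact support in a cube $B$ with integer vertices.

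*Step 3: removal of the zero set.* Fix a small rational $\delta>0$, and tile $B$ by cubes of small rational side $b$. Select those in which $u$ vanishes on at least half of the volume. In each of them, cut off $u$ so that it vanishes on the concentric cube of side $(1-\delta)b$, leaving its boundary values unchanged.

By Poincaré's inequality, the total change in $H^1$ is at most $C_\delta$ times the norm of $\nabla u$ on the selected cubes. As $b\to0$, their union converges in measure to $B\cap\{u=0\}$, where $\nabla u=0$ almost everywhere. The change therefore tends to zero.

Let $U$ be $B$ with the concentric closed cubes removed. The new field is admissible in $U$, and
$$|U|\le|\{u\ne0\}|+3\delta|B|+o(1).$$
We choose $\delta$ and then $b$ small. A dilation makes all vertices integral without changing $|U|^{2/3}\lambda_U$. ∎
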